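\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\Hr}{\mathcal{H}_r}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BX}{\bm{X}}
\newcommand{\BY}{\bm{Y}}
\newcommand{\BZ}{\bm{Z}}
\newcommand{\BE}{\bm{E}}
\newcommand{\BF}{\bm{F}}
\newcommand{\BG}{\bm{G}}
\newcommand{\BL}{\bm{L}}
\newcommand{\BM}{\bm{M}}
\newcommand{\BQ}{\bm{Q}}
\newcommand{\BR}{\bm{R}}
\newcommand{\BU}{\bm{U}}
\newcommand{\BV}{\bm{V}}
\newcommand{\BW}{\bm{W}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nF}[1]{\|#1\|_F}
\newcommand{\smin}{\sigma_{\min}}
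\newcommand{\smax}{\sigma_{\max}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Shorter Breakups --\\ A Simple Analysis of Low Rank Demixing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $s$ matrices of rank $r$ are observed only through the vector $\by=\sum_{k=1}^s\A_k(\BX_k)$. Strohmer and Wei proved that two hard thresholding algorithms recover them at a linear rate under a restricted isometry condition, and that Gaussian measurements satisfy this condition. How little is needed to prove these results? We derive all of their convergence guarantees from one inequality for a single step. We obtain the isometry condition from a net argument for a $4$-linear form, without covering the set of low rank matrices. The constants are at least as good as the original ones. The same inequality shows that the faster algorithm is stable under noise, a question their paper left open.
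\end{abstract}

\section{Introduction}

Low rank demixing asks for matrices $\BX_1,\dots,\BX_s\in\R^{n\times n}$ of rank $r$, given
\begin{equation}\label{eq:model}
\by=\sum_{k=1}^s\A_k(\BX_k)+\be\in\R^m .
\end{equation}
Here the linear maps $\A_k$ are known and $\be$ is noise. The problem occurs in quantum tomography and in multi-user wireless communication.

Strohmer and Wei \cite{SW} analyzed two algorithms for it, iterative hard thresholding (IHT) and a fast variant (FIHT). Their main result is that both converge linearly under the \emph{Amalgam-RIP}, so that $O(nrs)$ Gaussian measurements suffice for IHT. It consists of four theorems: the Gaussian Amalgam-RIP, convergence of IHT without and with noise, and convergence of FIHT. We give short proofs of all four. Apart from elementary linear algebra, the only result we quote is the tail bound for a chi-squared variable.

\subsection{State of the Art}

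\paragraph{Convergence.} The proofs in \cite{SW} extend those for $s=1$ of Tanner and Wei \cite{TW} and of Wei, Cai, Chan and Leung \cite{WCCL}. For IHT they project onto auxiliary subspaces of dimension $3r$ and estimate the norm of a block operator, which is not self-adjoint because each block has its own stepsize. FIHT gets a separate proof, with three error terms and two further lemmas. Related guarantees for sparse sums of low rank matrices appear in \cite{RWHE}.

The shortest argument we know for hard thresholding expands the square in the best approximation inequality and then polarizes. It is given for unit stepsize and unprojected gradient in \cite[Ch.~6]{FR}; see \cite[Appendix]{FGJR} for a matrix setting. We take this idea from there. What we add is that the stepsizes and the tangent projection can both be moved onto the test matrix in the resulting inner product. A single self-adjoint operator remains, and one application of polarization handles IHT, FIHT and their initialization, with or without noise. For FIHT we also need the curvature bound of \cite[Lemma~4.1]{WCCL}. We reprove it by a one-line pseudoinverse identity, for which we claim no priority.

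\paragraph{Restricted isometry.} The proof in \cite{SW} adapts that of Cand\`es and Plan \cite{CP}. It covers the low rank matrices using nets for the three factors of the SVD and bounds the three resulting errors. Differences of low rank matrices have doubled rank, so it then splits them and bootstraps. The known alternatives use Gordon's comparison theorem or generic chaining; for the latter see \cite[Appendix~D]{SZ}.

We avoid all of these steps. A low rank matrix is a product of two factors that range over ordinary unit balls, and the isometry defect is a $4$-linear form in such factors. Bounding a multilinear form on a net in each argument is a standard device for random matrices and tensors \cite{TS}; the point here is that it applies to the rank-restricted isometry constant. The resulting sample bound has no factor $\log(1/\delta)$, which is already known to be unnecessary for $s=1$ \cite{SZ}.

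\subsection{Outline and Notation}

Section~\ref{s:setup} states the algorithms and theorems, Section~\ref{s:proofs} proves them, and Section~\ref{s:end} concludes. The appendix proves two textbook lemmas and explains two necessary corrections to the statements in \cite{SW}.

We work with tuples $\BZ=(\BZ_1,\dots,\BZ_s)$ of real matrices, and set
\[
\ip{\BY}{\BZ}=\sum_k\operatorname{trace}(\BY_k^*\BZ_k),\qquad
\nF{\BZ}^2=\ip{\BZ}{\BZ},\qquad
\rank\BZ=\max_k\rank\BZ_k .
\]
Let $\A\BZ=\sum_k\A_k(\BZ_k)$. Then \eqref{eq:model} reads $\by=\A\BX+\be$, and $\A^*\by=(\A_k^*\by)_k$. The map $\Hr$ replaces each block by a best approximation of rank at most $r$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the spectral norm of a matrix.

\section{Amalgam-RIP and Algorithms}\label{s:setup}

\subsection{The Amalgam-RIP}

\begin{definition}[\cite{SW}]
The Amalgam-RIP constant $\delta_r$ is the least number such that
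\[
\bigl|\,\|\A\BZ\|^2-\nF{\BZ}^2\,\bigr|\le\delta_r\nF{\BZ}^2
\qquad\text{whenever }\rank\BZ\le r .
\]
\end{definition}

We call $\A$ \emph{Gaussian} if $\A_k(\BZ_k)=m^{-1/2}(\ip{\bm{A}_{k,p}}{\BZ_k})_{p=1}^m$, where all entries of all the matrices $\bm{A}_{k,p}$ are independent standard normal variables.

\begin{theorem}\label{thm:rip}
Let $\A$ be Gaussian and $0<\delta<1$. If $m\ge768\,\delta^{-2}nrs$, then $\delta_r\le\delta$ with probability at least $1-2e^{-m\delta^2/64}$.
\end{theorem}

Theorem~2.1 of \cite{SW} has the same conclusion under the hypothesis $m\ge C\delta^{-2}(2n+1)rs\log(1/\delta)$. On any range $\delta\le\delta_0<1$ it follows from ours, with $C=384/\log(1/\delta_0)$. Some such restriction is necessary (see the appendix).

\subsection{The Hard Thresholding Algorithms}

Assume from now on that $\delta_{3r}<1$. Write the $l$-th iterate as $\BX^l=(\BX_{k,l})_k$ and its error as $\BE^l=\BX^l-\BX$. Let $\BU_{k,l},\BV_{k,l}\in\R^{n\times r}$ contain $r$ leading left and right singular vectors of $\BX_{k,l}$. The tangent space
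\[
T_{k,l}=\{\BU_{k,l}\BM_1^*+\BM_2\BV_{k,l}^*:\ \BM_1,\BM_2\in\R^{n\times r}\}
\]
contains $\BX_{k,l}$, and its elements have rank at most $2r$. The orthogonal projection $\Pj_{T_{k,l}}$ onto it satisfies
\begin{equation}\label{eq:proj}
(\I-\Pj_{T_{k,l}})\BM=(\bm{I}-\BU_{k,l}\BU_{k,l}^*)\,\BM\,(\bm{I}-\BV_{k,l}\BV_{k,l}^*).
\end{equation}
Both algorithms of \cite{SW} start from $\BX^0=\Hr(\A^*\by)$ and iterate
\begin{equation}\label{eq:alg}
\BX^{l+1}=\Hr\bigl(\BX^l+\D\Pj\BG\bigr),\qquad \BG=\A^*(\by-\A\BX^l).
\end{equation}
For \textbf{IHT}, $\Pj=\I$. For \textbf{FIHT}, $\Pj$ applies $\Pj_{T_{k,l}}$ to the $k$-th block. In both, $\D$ multiplies the $k$-th block by the stepsize
\[
\alpha_{k,l}=\frac{\nF{\Pj_{T_{k,l}}\BG_k}^2}{\|\A_k\Pj_{T_{k,l}}\BG_k\|^2},
\]
where we read $0/0$ as $1$. The Amalgam-RIP for a tuple with one nonzero block gives
\begin{equation}\label{eq:step}
|\alpha_{k,l}^{-1}-1|\le\delta_{2r},
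\end{equation}
and this is all we use about the stepsizes. Define
\[
\rho=\frac{2(\delta_{2r}+\delta_{3r})}{1-\delta_{2r}},\qquad
\xi=\frac{2\sqrt{1+\delta_{2r}}}{1-\delta_{2r}} .
\]

\begin{theorem}\label{thm:iht}
Let $\rank\BX\le r$. The IHT iterates satisfy $\nF{\BE^{l+1}}\le\rho\nF{\BE^l}+\xi\|\be\|$. If $\rho<1$, and in particular if $\delta_{3r}<1/5$, then
\[
\nF{\BE^l}\le\rho^{\,l}\nF{\BE^0}+\frac{\xi}{1-\rho}\|\be\| .
\]
\end{theorem}

Since $\delta_{2r}\le\delta_{3r}$, we have $\rho\le4\delta_{3r}/(1-\delta_{3r})$ and $\xi\le2\sqrt{1+\delta_{3r}}/(1-\delta_{2r})$. These upper bounds are the constants in Theorems~2.2 and~2.3 of \cite{SW}, so both theorems follow. By Theorem~\ref{thm:rip} with rank $3r$ and $\delta=1/6$, $O(nrs)$ Gaussian measurements suffice for IHT with high probability.

For FIHT, let every $\BX_k$ have rank exactly $r$, and put $\smin=\min_k\sigma_r(\BX_k)$ and $\smax=\max_k\sigma_1(\BX_k)$.

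\begin{theorem}\label{thm:fiht}
Suppose that a number $b\ge2\delta_{2r}\nF{\BX}+\xi\|\be\|$ satisfies
\[
\gamma:=\rho+\frac{2b}{\smin}<1\qquad\text{and}\qquad\xi\|\be\|\le(1-\gamma)b .
\]
Then the FIHT iterates satisfy $\nF{\BE^{l+1}}\le\gamma\nF{\BE^l}+\xi\|\be\|$ for every $l\ge0$.
\end{theorem}

When $\be=0$, take $b=2\delta_{2r}\nF{\BX}$. Because $\nF{\BX}\le\sqrt{rs}\,\smax$,
\[
\gamma\le\gamma_2:=2\left(\frac{2\delta_{2r}+\delta_{3r}}{1-\delta_{2r}}+2\delta_{3r}\sqrt{rs}\,\frac{\smax}{\smin}\right).
\]
So $\gamma_2<1$ implies $\nF{\BE^{l+1}}\le\gamma_2\nF{\BE^l}$, which is Theorem~2.4 of \cite{SW}.

For an explicit statement with noise, suppose that $\delta_{3r}\le\smin/(32\nF{\BX})$ and $\|\be\|\le\smin/40$. Then $\rho\le1/4$ and $\xi\le5/2$. The choice $b=\smin/8$ is admissible with $\gamma\le1/2$, and gives $\nF{\BE^l}\le2^{-l}\nF{\BE^0}+5\|\be\|$.

\section{Proofs}\label{s:proofs}

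\subsection{Proof of Theorem~\ref{thm:rip}}

Let $d=nrs$ and identify $\R^d$ with the $s$-tuples of $n\times r$ matrices. Consider the two unit balls
\[
B_1=\{\BL:\max_k\|\BL_k\|\le1\},\qquad B_2=\{\BR:\nF{\BR}\le1\},
\]
and write $\BL\circ\BR=(\BL_k\BR_k^*)_k$. On $B_1\times B_2$ we have $\nF{\BL\circ\BR}\le1$. Moreover, every $\BZ$ with $\rank\BZ\le r$ and $\nF{\BZ}=1$ is such a product. Indeed, let $\BL_k$ be an orthonormal basis of the range of $\BZ_k$, padded with zero columns, and let $\BR_k=\BZ_k^*\BL_k$.

The form
\[
\Phi(\BL,\BR,\BL',\BR')=\ip{\BL\circ\BR}{(\I-\A^*\A)(\BL'\circ\BR')}
\]
is linear in each of its four arguments. Let $N_i\subset B_i$ be the nets of Lemma~\ref{lem:net}, each with at most $15^d$ points. Applying that lemma to one argument at a time gives
\begin{equation}\label{eq:four}
\delta_r\le\sup_{(B_1\times B_2)^2}|\Phi|\le(7/6)^4\max_{(N_1\times N_2)^2}|\Phi|\le2\max_{(N_1\times N_2)^2}|\Phi| .
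\end{equation}

For a fixed tuple $\BM$, the variable $\|\A\BM\|^2$ has the law of $\nF{\BM}^2\chi_m^2/m$. We use the bound $\mathbb{P}(|\chi_m^2/m-1|>t)\le2e^{-mt^2/8}$, valid for $0<t<1$ \cite[Example~2.11]{Wa}. Apply it with $t=\delta/2$ to the two tuples $\BM=\BL\circ\BR\pm\BL'\circ\BR'$. By polarization (Lemma~\ref{lem:pol}), at each point of the net we then have $|\Phi|\le\delta/2$, except with probability at most $4e^{-m\delta^2/32}$. A union bound in \eqref{eq:four} yields
\[
\mathbb{P}(\delta_r>\delta)\le4\cdot15^{4d}e^{-m\delta^2/32}\le2e^{12d-m\delta^2/32}\le2e^{-m\delta^2/64},
\]
since $2\cdot15^4<e^{12}$ and $12d\le m\delta^2/64$. \qed

\subsection{Proof of Theorem~\ref{thm:iht}}

The following lemma covers both algorithms.

\begin{lemma}\label{lem:main}
If $\rank\BX\le r$, the iterates of IHT and of FIHT satisfy
\begin{align}
\nF{\BE^{l+1}}&\le\rho\nF{\BE^l}+\xi\|\be\|+2\nF{(\I-\Pj)\BE^l},\label{eq:one}\\
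\nF{\BE^0}&\le2\delta_{2r}\nF{\BX}+\xi\|\be\|.\label{eq:init}
\end{align}
\end{lemma}

\begin{proof}
Write $\BE=\BE^l$, $\BF=\BE^{l+1}$ and $\BW=\BX^l+\D\Pj\BG$, and set
\[
\Delta=\D^{-1}-\A^*\A,\qquad\BZ=\D\Pj\BF .
\]
The operators $\D$ and $\Pj$ are self-adjoint and commute, and $\BG=\A^*(\be-\A\BE)$. Hence
\[
\BW-\BX=\D\Pj(\Delta\BE+\A^*\be)+(\I-\Pj)\BE .
\]
Expanding the square in the best approximation inequality $\nF{\BX^{l+1}-\BW}^2\le\nF{\BX-\BW}^2$ gives
\begin{equation}\label{eq:key}
\tfrac12\nF{\BF}^2\le\ip{\BF}{\BW-\BX}=\ip{\BZ}{\Delta\BE}+\ip{\A\BZ}{\be}+\ip{\BF}{(\I-\Pj)\BE}.
\end{equation}

The tuple $\BZ$ has rank at most $2r$, and every linear combination $\BM$ of $\BZ$ and $\BE$ has rank at most $3r$. For IHT this holds because $\BZ_k=\alpha_{k,l}(\BX_{k,l+1}-\BX_k)$ and $\BE_k=\BX_{k,l}-\BX_k$. For FIHT it holds because $\BZ_k$ and $\BX_{k,l}$ both lie in $T_{k,l}$. By \eqref{eq:step} and the Amalgam-RIP, each such $\BM$ satisfies $|\ip{\BM}{\Delta\BM}|\le(\delta_{2r}+\delta_{3r})\nF{\BM}^2$. Polarization, the Amalgam-RIP and \eqref{eq:step} now give, in turn,
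\[
\ip{\BZ}{\Delta\BE}\le(\delta_{2r}+\delta_{3r})\nF{\BZ}\nF{\BE},\qquad
\|\A\BZ\|\le\sqrt{1+\delta_{2r}}\,\nF{\BZ},\qquad
\nF{\BZ}\le\frac{\nF{\BF}}{1-\delta_{2r}} .
\]
Insert these in \eqref{eq:key} and cancel $\nF{\BF}$ to obtain \eqref{eq:one}.

The initialization is the same step taken from the zero tuple with $\D=\Pj=\I$. Then $\BE=-\BX$, $\BZ=\BF=\BE^0$ and $\Delta=\I-\A^*\A$, and each $\BM$ has rank at most $2r$. So $\ip{\BZ}{\Delta\BE}\le\delta_{2r}\nF{\BF}\nF{\BX}$, and \eqref{eq:key} gives \eqref{eq:init}.
\end{proof}

For IHT the last term of \eqref{eq:one} vanishes. Iterating the inequality proves Theorem~\ref{thm:iht}. \qed

\subsection{Proof of Theorem~\ref{thm:fiht}}

Let $\BQ=\bm{I}-\BU_{k,l}\BU_{k,l}^*$ and $\BQ'=\bm{I}-\BV_{k,l}\BV_{k,l}^*$, so that $\BQ\BX_{k,l}=\BX_{k,l}\BQ'=0$. The pseudoinverse $\BX_k^\dagger$ satisfies $\BX_k=\BX_k\BX_k^\dagger\BX_k$. By \eqref{eq:proj},
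\[
(\I-\Pj_{T_{k,l}})\BE^l_k=-\BQ\BX_k\BX_k^\dagger\BX_k\BQ'=-\BQ\BE_k^l\BX_k^\dagger\BE_k^l\BQ' .
\]
Since $\|\BX_k^\dagger\|\le1/\smin$, summing over $k$ gives $\nF{(\I-\Pj)\BE^l}\le\nF{\BE^l}^2/\smin$.

By \eqref{eq:init}, $\nF{\BE^0}\le b$. If $\nF{\BE^l}\le b$, then \eqref{eq:one} gives
\[
\nF{\BE^{l+1}}\le\gamma\nF{\BE^l}+\xi\|\be\|\le b .
\]
The theorem follows by induction. \qed

\section{Conclusion and Future Directions}\label{s:end}

The guarantees of \cite{SW} reduce to the two inequalities \eqref{eq:four} and \eqref{eq:key}. The first uses the measurements only through concentration at finitely many fixed tuples, so it applies to any ensemble with such concentration. The second applies to any stepsizes that obey \eqref{eq:step}. Neither settles the question raised in \cite{SW} of good Amalgam-RIP bounds for structured measurements, and we have not tried to optimize the constant $768$.

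\appendix
\section{Appendix}

\begin{lemma}[Polarization]\label{lem:pol}
Let $\Delta$ be self-adjoint. If $|\ip{\BM}{\Delta\BM}|\le\eta\nF{\BM}^2$ for $\BM=\BY\pm\BZ$, then $|\ip{\BY}{\Delta\BZ}|\le\frac\eta2(\nF{\BY}^2+\nF{\BZ}^2)$. If the hypothesis holds for all $\BM$ in the span of $\BY$ and $\BZ$, then $|\ip{\BY}{\Delta\BZ}|\le\eta\nF{\BY}\nF{\BZ}$.
\end{lemma}

\begin{proof}
Use $4\ip{\BY}{\Delta\BZ}=\ip{\BY+\BZ}{\Delta(\BY+\BZ)}-\ip{\BY-\BZ}{\Delta(\BY-\BZ)}$ and the parallelogram law. For the second claim, first normalize $\BY$ and $\BZ$.
\end{proof}

\begin{lemma}[Nets]\label{lem:net}
The unit ball $B$ of any norm on $\R^d$ has a subset $N$ with $|N|\le15^d$ such that $\sup_B|\varphi|\le\frac76\max_N|\varphi|$ for every linear functional $\varphi$.
\end{lemma}

\begin{proof}
Let $N$ be a maximal subset of $B$ with mutual distances greater than $1/7$. The balls of radius $1/14$ around its points are disjoint and lie in $\frac{15}{14}B$, so $|N|\le15^d$ by comparing volumes. Maximality gives $B\subset N+\frac17B$, whence $\sup_B|\varphi|\le\max_N|\varphi|+\frac17\sup_B|\varphi|$.
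\end{proof}

\paragraph{Two corrections to the statements in \cite{SW}.} The proofs above do not use these remarks. They show that the two places where we depart from the printed statements are forced.

(i) Theorem~2.1 of \cite{SW} needs $\delta$ bounded away from $1$. Take $m=64$, $n=65$ and $r=s=1$. For any fixed $C$ and $\delta$ close to $1$, its hypothesis holds and the asserted probability is positive. But $\A$ annihilates a nonzero matrix supported on the first column, so $\delta_1\ge1$.

(ii) The statement of Theorem~2.4 of \cite{SW} defines $\smin$ as a maximum over $k$, whereas its proof uses the minimum, as we do. With the maximum the statement is false. Take $n=s=2$, $r=1$, $t=1/20$, $\epsilon=1/40$, and
\[
\bm{u}=(\diag(1,0),0),\qquad\bm{v}=(0,\diag(0,1)),\qquad\BX=(\diag(1,0),\diag(\epsilon,0)).
\]
Choose $\A$ with $\A^*\A\BZ=\BZ+t\ip{\bm{v}}{\BZ}\BX+t\ip{\BX}{\BZ}\bm{v}$. All its Amalgam-RIP constants are below $0.051$, so $\gamma_2$ computed with the maximum is below $1$. We have $\BX^0=\bm{u}+t(1+\epsilon^2)\bm{v}$. If $\BX^l=a\bm{u}+c\bm{v}$ with $a,c\in(0,1]$, then both stepsizes equal $1$ and FIHT returns
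\[
\BX^{l+1}=(1-tc)\bm{u}+t(1-a+\epsilon^2)\bm{v},
\]
which has the same form. Hence $\nF{\BE^l}\ge\epsilon$ for all $l$.

\end{document}
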